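# C\*-irreducibility of commensurated subgroups via Bessel's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Scarparo gave six equivalent conditions for a commensurated subgroup to be C\*-irreducible. We give a shorter proof of their theorem, based on one elementary lemma about positive definite functions. Their main implication says that a C\*-simple commensurated subgroup with the relative icc property is C\*-irreducible. We deduce it from Bessel's inequality and the Hahn–Banach theorem, with no boundary theory. The same lemma gives the dynamical conditions.

## 1. Introduction

Groups are discrete and of arbitrary cardinality. For $\Lambda\le\Gamma$ and $s\in\Gamma$, put
$$s^\Lambda=\{hsh^{-1}:h\in\Lambda\},\qquad \Lambda_s=\Lambda\cap s^{-1}\Lambda s .$$
We use the following terminology.

- $\Lambda$ is *commensurated* in $\Gamma$ if $[\Lambda:\Lambda_s]<\infty$ for all $s\in\Gamma$. Equivalently, each double coset $\Lambda s\Lambda$ is a finite union of left cosets of $\Lambda$.
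- $\Gamma$ is *icc relative to* $\Lambda$ if $s^\Lambda$ is infinite for all $s\in\Gamma\setminus\{e\}$.
- $\Lambda$ is *C\*-simple* if $C_r^*(\Lambda)$ is simple. The inclusion $\Lambda\le\Gamma$ is *C\*-irreducible* if every C\*-algebra between $C^*_r(\Lambda)$ and $C^*_r(\Gamma)$ is simple.
- $\mathrm{Sub}(\Gamma)\subseteq\{0,1\}^\Gamma$ is the compact space of subgroups, with the conjugation action. A *$\Lambda$-URS* (uniformly recurrent subgroup) of $\Gamma$ is a minimal nonempty closed $\Lambda$-invariant subset of $\mathrm{Sub}(\Gamma)$. It is *amenable* if its members are, and *trivial* if its only member is $\{e\}$.

We write $\partial_F\Lambda$ for the Furstenberg boundary of $\Lambda$.

**Theorem** (Li–Scarparo [LS, Theorems 3.1 and 3.5]). *Let $\Lambda$ be commensurated in $\Gamma$. The action of $\Lambda$ on $\partial_F\Lambda$ extends uniquely to an action of $\Gamma$ by homeomorphisms, and the following are equivalent.*

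1. *$\Lambda\le\Gamma$ is C\*-irreducible.*
2. *$\Lambda$ is C\*-simple and $\Gamma$ is icc relative to $\Lambda$.*
3. *$\Lambda$ is C\*-simple and no $s\in\Gamma\setminus\{e\}$ centralizes $\Lambda_s$.*
4. *$\Gamma$ acts freely on $\partial_F\Lambda$.*
5. *$\Gamma$ has no nontrivial amenable $\Lambda$-URS.*
6. *$\Lambda$ is C\*-simple and $\Gamma$ acts faithfully on $\partial_F\Lambda$.*

### Previous work

The case $\Gamma=\Lambda$ is due to Kalantar–Kennedy [KK], Breuillard–Kalantar–Kennedy–Ozawa [BKKO] and Kennedy [K]. Rørdam [R] introduced C\*-irreducibility and gave a dynamical sufficient condition for it. Normal subgroups were treated by Amrutam [A], Ursu [U] and Bédos–Omland [BO]. The extension of the action has precursors in Glasner [G] and Dai–Glasner [DG].

The simplest earlier proof of the full theorem that we know is the one in [LS]. It obtains the main implication as (2)⇒(3)⇒(4)⇒(1), in four steps.

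- **(a)** Convert simplicity of $C_r^*(\Lambda)$ into freeness of $\Lambda\curvearrowright\partial_F\Lambda$, by [KK, BKKO].
- **(b)** Extend the action to $\Gamma$, by identifying $\partial_F\Lambda$ with the Furstenberg boundaries of finite-index subgroups.
- **(c)** Prove that the extended action is free, using a generation lemma for proximal actions [BKKO, Lemma 5.1].
- **(d)** Return to C\*-algebras through Rørdam's criterion [R, Theorem 5.3].

A further boundary argument gives (5).

The recent papers [AL] and [BF] adapt this strategy to generalized Furstenberg boundaries and to Gromov boundaries. There are also general results on C\*-irreducibility, obtained through equivariant injective envelopes [BS] and through proper outerness of finite-index bimodules [HM].

### What is new

The theorem is Li and Scarparo's. Our contribution is the proof.

- **The equivalence of (1), (2) and (3) is proved from first principles** (Sections 2–3). None of the steps (a)–(d) is needed, nor is Powers averaging or any structure theory of simple C\*-algebras. In (2)⇒(1), simplicity of $C^*_r(\Lambda)$ is used only through its definition.
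- **One lemma gives all three substantial implications.** Applied to a state it gives (2)⇒(1). Applied to a point stabilizer it gives (2)⇒(4). Applied to a member of a URS it gives (2)⇒(5). The results quoted in (c) and (d) are not used anywhere.
- **The argument covers more inclusions.** Conditions (1), (2) and (5) remain equivalent for any finite chain of commensurated inclusions, for example for subnormal subgroups (Section 6).

For (4)–(6) we quote standard facts about the single group $\Lambda$, listed in Section 4. The proof in [LS] also relies on them. The extension of the action is needed only for (4) and (6). We prove it in full by the classical rigidity argument and claim no new idea there.

## 2. The lemma

**Lemma.** *Let $\Lambda$ be commensurated in $\Gamma$, and let $\Gamma$ be icc relative to $\Lambda$. Let $\varphi$ be a positive definite function on $\Gamma$ with $\varphi(e)=1$ that vanishes on $\Lambda\setminus\{e\}$. Then there is a net $(h_i)$ in $\Lambda$ such that*
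$$\varphi(h_ish_i^{-1})\to0\qquad\text{for all } s\in\Gamma\setminus\{e\}.$$
*In particular, if $H\le\Gamma$ and $H\cap\Lambda=\{e\}$, then $\{e\}$ is a limit of $\Lambda$-conjugates of $H$ in $\mathrm{Sub}(\Gamma)$.*

*Proof.* Write $\varphi(t)=\langle\pi(t)\xi,\xi\rangle$, with $\pi$ a unitary representation and $\xi$ a unit vector. For each $s\in\Gamma$, the hypothesis says that the vectors $\pi(t)\xi$, $t\in s\Lambda$, are orthonormal. By Bessel's inequality,
$$\sum_{t\in s\Lambda}|\varphi(t)|^2\le1 .$$

Fix a finite set $F\subseteq\Gamma\setminus\{e\}$ and $\varepsilon>0$. Since $\Lambda F\Lambda$ is a finite union of left cosets, the set
$$E=\{t\in\Lambda F\Lambda:|\varphi(t)|\ge\varepsilon\}$$
is finite. It suffices to find $h\in\Lambda$ with $hFh^{-1}\cap E=\emptyset$, for then $|\varphi(hsh^{-1})|<\varepsilon$ for all $s\in F$.

Suppose there is no such $h$. Let $\eta$ be the vector of least norm in the closed convex hull of $\{1_{hFh^{-1}}:h\in\Lambda\}$ in $\ell^2(\Gamma\setminus\{e\})$. Then $\langle\eta,1_E\rangle\ge1$. But $\eta$ is unique, so it is invariant under conjugation by $\Lambda$. All the classes $s^\Lambda$ with $s\ne e$ are infinite, so $\eta=0$, a contradiction.

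For the last assertion take $\varphi=1_H$, which is positive definite as a diagonal coefficient of the representation on $\ell^2(\Gamma/H)$. Then $h_i^{-1}Hh_i\to\{e\}$. ∎

The step that moves $F$ off $E$ is a case of B. H. Neumann's lemma [N], with a standard Hilbert space proof. The idea of extending a trace to a state and controlling the extension in $L^2$ comes from Popa's work on finite-index inclusions [P]. Here the index may be infinite, and we need control on only finitely many double cosets at a time. Deducing simplicity by conjugating a state towards the trace, as we do next, follows [H] and [K].

## 3. Equivalence of (1), (2) and (3)

Let $\lambda_s$ be the canonical unitaries of $C_r^*(\Gamma)$. Let $\tau$ be its canonical faithful tracial state, so that $\tau(\lambda_s)=0$ for $s\ne e$. Put $A=C^*_r(\Lambda)\subseteq C_r^*(\Gamma)$.

**(2)⇒(1).** Let $A\subseteq B\subseteq C^*_r(\Gamma)$ be a C\*-algebra and $I$ a proper closed ideal of $B$. Since $A$ is simple, it embeds unitally in $B/I$. Extend $\tau|_A$ to a state on $B/I$, pull it back to $B$, and extend it to $C_r^*(\Gamma)$. This gives a state $\psi$ with
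$$\psi|_A=\tau|_A,\qquad \psi|_I=0 .$$
Apply the Lemma to $\varphi(s)=\psi(\lambda_s)$. The states $\psi(\lambda_{h_i}\,\cdot\,\lambda_{h_i}^*)$ converge to $\tau$ on each $\lambda_s$, and hence in the weak\* topology. They all vanish on $I$, because $\lambda_{h_i}\in B$. So $\tau$ vanishes on $I$, and $I=0$ by faithfulness.

**(1)⇒(2).** The algebra $A$ is simple by (1). Suppose $s\ne e$ and $s^\Lambda$ is finite. Then $z=\sum_{t\in s^\Lambda}(\lambda_t+\lambda_t^*)$ is self-adjoint and commutes with $A$. It is not a scalar, since $z\ne0$ and $\tau(z)=0$. So $C^*(A,z)$ has nontrivial centre and is not simple, contradicting (1).

Taking $\Gamma=\Lambda$, this also shows that a C\*-simple group is icc.

**(2)⇒(3).** If $s$ centralizes the finite-index subgroup $\Lambda_s$, then $s^\Lambda$ is finite, so $s=e$.

**(3)⇒(2).** Suppose $s^\Lambda$ is finite, and let $h\in\Lambda_s$. The commutator $c=shs^{-1}h^{-1}$ lies in $\Lambda$, and $c^\Lambda\subseteq s^\Lambda(s^\Lambda)^{-1}$ is finite. Since $\Lambda$ is icc, $c=e$. Thus $s$ centralizes $\Lambda_s$, so $s=e$. ∎

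## 4. The action on the boundary

Put $X=\partial_F\Lambda$. For a compact Hausdorff space $Y$, let $P(Y)$ be the weak\* compact space of regular probability measures on $Y$. We identify $Y$ with the set of point masses. We quote three published facts, none of which involves $\Gamma$.

- **(F1)** Every nonempty closed $\Lambda$-invariant subset of $P(X)$ contains $X$. For every nonempty compact Hausdorff $\Lambda$-space $Y$ there is a continuous $\Lambda$-equivariant map $X\to P(Y)$. See [Fu], [G, Chapter III] or [BKKO, Section 2].
- **(F2)** The space $X$ is extremally disconnected [BKKO, Proposition 2.4]. Hence the fixed-point set of any homeomorphism of $X$ is open [Fr, Theorem 3.1].
- **(F3)** $\Lambda$ is C\*-simple if and only if it acts freely on $X$ ([KK], [BKKO, Theorem 3.1]). This holds if and only if $\Lambda$ has no nontrivial amenable $\Lambda$-URS [K, Theorem 4.1].

We now prove the first assertion of the Theorem, using only (F1). The method goes back to Furstenberg and Glasner; compare [DG, LS].

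**Step 1.** *If $L\le\Lambda$ has finite index, then every nonempty closed $L$-invariant set $C\subseteq P(X)$ contains $X$. In particular, $L$ acts minimally on $X$.*

Let $t_1=e,t_2,\dots,t_n$ represent $\Lambda/L$. The set $\frac1n(t_1C+\dots+t_nC)$ is compact and $\Lambda$-invariant, so it contains every point mass. Point masses are extreme in $P(X)$, so they all lie in $t_1C=C$.

For $s\in\Gamma$, call a continuous map $T\colon X\to P(X)$ an *$s$-map* if
$$T(hx)=(shs^{-1})\,T(x)\qquad(x\in X,\ h\in L)\tag{$*$}$$
for some finite-index subgroup $L\le\Lambda_s$.

**Step 2.** *There is exactly one $s$-map $T_s$. It takes values in $X$ and satisfies $(*)$ with $L=\Lambda_s$.*

Choose $f\colon\Lambda\to X$ with $f(hk)=(shs^{-1})f(k)$ for $h\in\Lambda_s$ and $k\in\Lambda$, by assigning arbitrary values on coset representatives. Extend $f$ continuously to the Stone–Čech compactification $\beta\Lambda$. Composing a $\Lambda$-equivariant map $X\to P(\beta\Lambda)$ from (F1) with $f_*\colon P(\beta\Lambda)\to P(X)$ gives an $s$-map with $L=\Lambda_s$.

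Now let $T$ be any $s$-map. Both $L$ and $sLs^{-1}$ have finite index in $\Lambda$. The image of $T$ is closed and $sLs^{-1}$-invariant, so it contains $X$ by Step 1. Thus $T^{-1}(X)$ is nonempty, closed and $L$-invariant, so it equals $X$. If $T'$ is another $s$-map, then so is $\frac12(T+T')$. Its values are therefore point masses, which forces $T=T'$.

**Step 3.** The map $T_sT_t$ is an $st$-map, with $L=\Lambda_t\cap\Lambda_{st}$. Hence $T_sT_t=T_{st}$. For $s\in\Lambda$, the map $x\mapsto sx$ is an $s$-map, so it equals $T_s$. Thus $s\mapsto T_s$ is an action by homeomorphisms extending that of $\Lambda$. In any extension, $s$ acts by an $s$-map, so the extension is unique. ∎

## 5. Conditions (4), (5) and (6)

**(2)⇒(4).** Suppose that $s\ne e$ fixes a point of $X$. Its fixed-point set is open by (F2). By minimality and compactness, finitely many $\Lambda$-translates of this set cover $X$. So there is a finite set $F\subseteq s^\Lambda$ that meets the $\Gamma$-stabilizer of every point.

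Let $H$ be one such stabilizer. By (F3), $H\cap\Lambda=\{e\}$. By the Lemma, some $\Lambda$-conjugate of $H$ misses $F$. This conjugate is again a stabilizer, a contradiction.

**(4)⇒(6).** A free action is faithful, and $\Lambda$ is C\*-simple by (F3).

**(6)⇒(3).** If $s$ centralizes $\Lambda_s$, then the identity of $X$ is an $s$-map. So $s$ acts trivially, and $s=e$.

**(2)⇒(5).** Let $\mathcal U$ be an amenable $\Lambda$-URS of $\Gamma$. Its image under the continuous $\Lambda$-equivariant map $H\mapsto H\cap\Lambda$ is an amenable $\Lambda$-URS of $\Lambda$. By (F3), $H\cap\Lambda=\{e\}$ for all $H\in\mathcal U$. The Lemma gives $\{e\}\in\mathcal U$, so $\mathcal U$ is trivial by minimality.

**(5)⇒(2).** We argue as in [LS]. Every $\Lambda$-URS of $\Lambda$ is a $\Lambda$-URS of $\Gamma$, so $\Lambda$ is C\*-simple by (F3). If $s^\Lambda$ is finite, then $\{\langle t\rangle:t\in s^\Lambda\}$ is an amenable $\Lambda$-URS, so $s=e$.

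This completes the proof of the Theorem. ∎

## 6. Chains of commensurated subgroups

The proofs of (1)⇔(2)⇔(5) do not need $\Gamma$ to act on $\partial_F\Lambda$, and they apply more widely.

**Corollary.** *Let $\Lambda=G_0\le G_1\le\dots\le G_n=\Gamma$, with each $G_j$ commensurated in $G_{j+1}$. Then (1), (2) and (5) are equivalent. In particular, they are equivalent for every subnormal subgroup $\Lambda$ of $\Gamma$.*

*Proof.* The proofs of these equivalences use commensuration only through the Lemma. So it suffices to prove the Lemma in this setting.

Let $Z$ be the pointwise closure of the set of $\Lambda$-conjugates of $\varphi$. It is a compact $\Lambda$-invariant set of normalized positive definite functions. We construct $\varphi_j\in Z$ vanishing on $G_j\setminus\{e\}$, starting from $\varphi_0=\varphi$.

Given $\varphi_j$, let $F\subseteq G_{j+1}\setminus\{e\}$ be finite and let $\varepsilon>0$. Bessel's inequality on the left cosets of $G_j$ shows that
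$$E=\{t\in G_jFG_j:|\varphi_j(t)|\ge\varepsilon\}$$
is finite. As in Section 2, some $h\in\Lambda$ satisfies $hFh^{-1}\cap E=\emptyset$. Since $hFh^{-1}\subseteq G_jFG_j$, we have $|\varphi_j(hsh^{-1})|<\varepsilon$ for $s\in F$. So a net of $\Lambda$-conjugates of $\varphi_j$ tends to zero pointwise on $G_{j+1}\setminus\{e\}$. Let $\varphi_{j+1}\in Z$ be a cluster point of this net.

Finally $\varphi_n=1_{\{e\}}$ lies in $Z$, which is the conclusion of the Lemma. ∎
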